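# Completing point sets to spherical designs: a sharp bound and infinite nested chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be any finite family of points on $\mathbb S^d$. Testing against nonnegative polynomials gives a lower bound $L_t(Y)$ for the size of a spherical $t$-design containing $Y$. We prove that every integer $T\ge L_t(Y)+A_dt^d$ is the size of such a design. The error term does not depend on $Y$, and its order is optimal. Earlier extension theorems of optimal order assume that $Y$ is a design or is separated, and they lose a constant factor. We also construct infinite well-separated chains of nested designs with prescribed cardinalities. In particular, we solve the doubling problem of Xiao and Zhuang, and we show that their necessary condition for chains of optimal order is sufficient.

## 1. Introduction

Fix $d\ge1$. Let $\mu$ be the normalized surface measure on $\mathbb S^d$. For an integer $t\ge1$, let $\Pi_t$ be the space of real polynomials of degree at most $t$ on $\mathbb S^d$. The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line.

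A *family* is a finite multiset of points. We identify it with its counting measure, so $Y(P)=\sum_{y\in Y}P(y)$ and $X+Y$ is the multiset union. A nonempty family $Z$ is a *$t$-design* if $Z(P)=|Z|\int P\,d\mu$ for all $P\in\Pi_t$.

Distances are geodesic, and $B(x,r)$ is a closed cap. A family is *$h$-separated* if its members are at mutual distance at least $h$. It is *$h$-dense* if it meets every cap of radius $h$. A sequence of sets $Z_k$ is *well separated* if $Z_k$ is $\rho|Z_k|^{-1/d}$-separated for some $\rho>0$ independent of $k$.

Let $\mathcal N_t(Y)$ denote the least size of a $t$-design containing $Y$.

### Previous results

Every $t$-design has at least $ct^d$ points (Delsarte, Goethals and Seidel [DGS]). Bondarenko, Radchenko and Viazovska proved that every size $N\ge Ct^d$ occurs [BRV1], even for well-separated designs [BRV2]. The following is known about prescribed points.

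* **Zheng and Zhuang [ZZ]** proved $\mathcal N_t(Y)\le C|Y|t^{d+1}$ for nonempty $Y$. They conjectured that nested designs of any degrees $t_1<t$ exist with sizes $\lambda t_1^d$ and $\lambda t^d$, for a single $\lambda=\lambda(d)$.

* **Jatoi and Zhuang [JZ]** proved, for $d\ge2$, that $\mathcal N_t(Y)\le C\,C_Mt^d$ if $Y$ is a $t_1$-design with $t_1<t$ and $|Y|\le C_Mt_1^d$, where $C_M\ge1$. Their bound for arbitrary $Y$ is $C|Y|t^d$. Their chains of length $k$ lose a factor $C^k$. They ask whether clusters are the only obstruction to small extensions, and whether the loss for chains can be avoided.

* **Xiao and Zhuang [XZ]** proved, for $d\ge2$, that a $q$-separated set extends to a $cT^{-1/d}$-separated $t$-design of every size $T\ge C\max(t,1/q)^d$. This gives infinite well-separated chains of optimal order when the ratios $t_{k+1}/t_k$ of the degrees are sufficiently large.

Xiao and Zhuang also observed that the difference of two nested designs is a design. This disproves the conjecture of [ZZ] for consecutive degrees. It also shows that a strictly nested chain of $t_k$-designs of sizes $O(t_k^d)$ requires
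$$\sup_k\ t_k^{-d}\sum_{j\le k}t_j^d<\infty. \tag{1}$$
They leave open whether (1) is sufficient, and whether a well-separated strict chain of optimal order exists for $t_k=2^k$.

### New results

For a finitely supported nonnegative measure $\nu$, put
$$L_t(\nu)=\sup\Big\{\nu(P):P\in\Pi_t,\ P\ge0,\ \int P\,d\mu=1\Big\},\qquad \kappa_\nu(r)=\max_z\nu(B(z,r)).$$
If a $t$-design $Z$ contains $Y$, then $Y(P)\le Z(P)=|Z|\int P\,d\mu$ for nonnegative $P\in\Pi_t$. Hence $\mathcal N_t(Y)\ge L_t(Y)$. Our main theorem says that this linear programming bound is sharp up to an additive error independent of $Y$.

**Theorem A.** There is $A=A(d)\ge1$ such that, for every family $Y$, every $t\ge1$ and every integer
$$T\ge L_t(Y)+At^d,$$
there is a $t$-design of size $T$ containing $Y$. The added points can be taken distinct and outside $Y$. Consequently, for nonempty $Y$,
$$L_t(Y)\le\mathcal N_t(Y)\le\lceil L_t(Y)+At^d\rceil \tag{2}$$
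and
$$ct^d\kappa_Y(1/t)\le\mathcal N_t(Y)\le Ct^d\kappa_Y(1/t). \tag{3}$$
The error in (2) has optimal order: for each $t\ge2$ there is a $(t-1)$-design $Y$ with $|Y|\le Ct^d$ and $\mathcal N_t(Y)\ge L_t(Y)+ct^d$.

If $Y$ is a $t_1$-design and $t\ge t_1$, Lemma 1 below gives
$$\kappa_Y(1/t)\le\kappa_Y(1/t_1)\le C|Y|t_1^{-d}.$$
So Theorem A contains the main extension theorem of [JZ], and (3) answers their question about clusters. For multisets and $d\ge2$, one could also get the upper bound in (3) by splitting $Y$ into separated sets and applying [XZ] to each. That argument loses a constant factor and does not give (2).

*Example.* The smallest $2n$-design containing a given point with multiplicity at least $m$ has $m\dim\Pi_n+O(n^d)$ points, uniformly in $m$ (see Section 5).

Separation of optimal order for the added points costs only a factor $1+\delta$ in the main term.

**Theorem B.** Let $0<\delta\le1$, let $Y$ and $W$ be families, and let $T\ge(1+\delta)L_t(Y)+2At^d$ be an integer. Put $K=\max(1,\kappa_W(T^{-1/d}))$. There is a set $X$ such that $X+Y$ is a $t$-design of size $T$, and the points of $X$ are at distance at least $c_\delta K^{-3/d}T^{-1/d}$ from each other and from $W$. Here $c_\delta>0$ depends only on $d$ and $\delta$.

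Taking $W=Y$ separated recovers the extension theorem of [XZ]. Next, one chain can be optimal up to a constant for all degrees at once.

**Corollary C.** For every nonempty family $Y$ there are families $Y\subseteq Z_1\subseteq Z_2\subseteq\cdots$ such that $Z_t$ is a $t$-design and $|Z_t|\le C\mathcal N_t(Y)$ for every $t$.

Our last theorem gives strictly nested chains with exactly prescribed sizes.

**Theorem D.** There is an integer $C_*=C_*(d)$ with the following property. Let $1\le\tau_1\le\tau_2\le\cdots$ be real numbers tending to infinity. Let $0=N_0<N_1<\cdots$ be integers such that $N_k/\tau_k^d$ is nondecreasing. Suppose that
$$N_k-N_{k-1}\ge C_*\tau_k^d\qquad(k\ge1). \tag{4}$$
Then there are distinct points $x_1,x_2,\dots$ such that $\{x_1,\dots,x_{N_k}\}$ is a $\lfloor\tau_k\rfloor$-design for every $k$. If $\Lambda=\sup_kN_k/\tau_k^d$ is finite, then moreover every initial segment $\{x_1,\dots,x_n\}$ is $c\Lambda^{-3/d}n^{-1/d}$-separated and $\pi(\Lambda/n)^{1/d}$-dense.

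Conversely, the existence of nested designs of these sizes and degrees implies (4) with $c$ in place of $C_*$.

**Corollary E.** Let $t_1<t_2<\cdots$ be positive integers.

1. Suppose $t_{k+1}\ge(1+\theta)t_k$ for all $k$, where $0<\theta\le1$. For every integer $\lambda\ge2C_*/\theta$ there is a well-separated nested chain of $t_k$-designs with exactly $\lambda t_k^d$ points. This includes $t_k=2^k$.
2. A strictly nested chain of $t_k$-designs of sizes $O(t_k^d)$ exists if and only if (1) holds. In that case it can be taken well separated.
3. There is a nested chain of $k$-designs, $k=1,2,\dots$, with exactly $C_*k^{d+1}$ points. This matches the lower bound for strict chains in [XZ, Corollary 3.3].

### Method

We represent the missing moments by a positive measure and round it to an integer measure. The key point is that the rounding error does not depend on the mass of the measure or on how concentrated it is. The rounding applies Carathéodory elimination, in the style of Beck and Fiala [BF], on all dyadic scales. We remove the remaining error by a variant of the Brouwer argument of [BRV1]. Separation is obtained afterwards, by letting three subfamilies take turns compensating for the movement of the other points.

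## 2. Preliminaries

Norms are taken with respect to $\mu$, and $\nabla$ is the spherical gradient. We use five standard facts.

**(F1) Volume.** We have $cr^d\le\mu(B(x,r))\le Cr^d$ for $0<r\le\pi$. Hence $\kappa_\nu(ar)\le Ca^d\kappa_\nu(r)$ for $a\ge1$, and an $h$-separated set $E$ has $\kappa_E(r)\le C(1+r/h)^d$.

**(F2) Localized kernels** ([NPW]; [DX, Chapter 2]). For each $n\ge1$ there is a kernel $\Phi_n$ with $P(x)=\int\Phi_n(x,z)P(z)\,d\mu(z)$ for all $P\in\Pi_n$, and
$$|\Phi_n(x,z)|\le Cn^d(1+n\operatorname{dist}(x,z))^{-d-1}.$$

**(F3) Bernstein inequalities.** For $P\in\Pi_n$ we have $\|\nabla P\|_\infty\le n\|P\|_\infty$ and $\|\nabla P\|_1\le Cn\|P\|_1$. These follow from the trigonometric inequalities on great circles; for the second, average over great circles.

**(F4) Brouwer's theorem.** Let $F$ be a continuous self-map of a finite-dimensional real inner product space. If $\langle F(v),v\rangle>0$ on the boundary of a bounded open neighbourhood of $0$, then $F$ has a zero.

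**(F5) Positive functionals** (Richter–Tchakaloff). A linear functional on $\Pi_t$ that is nonnegative on nonnegative polynomials is given by a finitely supported nonnegative measure. Indeed, the convex cone generated by the point evaluations has a compact base, so it is closed. A functional outside this cone would be separated from it by a nonnegative polynomial.

For $P\in\Pi_t$, put $\widetilde P(x)=P(x/|x|)$ on $\mathbb R^{d+1}\setminus\{0\}$, and define
$$M_jP(y)=\max_{|\alpha|=j}\ \max_{x\in B(y,1/t)}|\partial^\alpha\widetilde P(x)|.$$
Along a unit-speed geodesic $\xi$ inside $B(y,1/t)$ we have
$$|(P\circ\xi)'|\le CM_1P(y),\qquad |(P\circ\xi)''|+|(\nabla P\circ\xi)'|\le CM_2P(y). \tag{5}$$
For the second derivative, use that $\xi''=-\xi$ and that $\widetilde P$ has zero radial derivative.

**Lemma 1.** Let $\nu$ be a finitely supported nonnegative measure, let $\kappa=\kappa_\nu(1/t)$, and let $P\in\Pi_t$. Then:

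(a) $\nu(|P|)\le C_1t^d\kappa\|P\|_1$, where $C_1=C_1(d)$.

(b) $\nu(M_jP)\le Ct^{d+j-1}\kappa\|\nabla P\|_1$ for $1\le j\le d+2$.

(c) $ct^d\kappa\le L_t(\nu)\le C_1t^d\kappa$.

*Proof.* For $U\in\Pi_{t+d+2}$, (F2) gives
$$\max_{B(y,1/t)}|U|\le Ct^d\int(1+t\operatorname{dist}(y,z))^{-d-1}|U(z)|\,d\mu(z).$$
Summing over dyadic annuli with (F1) gives $\int(1+t\operatorname{dist}(y,z))^{-d-1}d\nu(y)\le C\kappa$. Therefore
$$\int\max_{B(y,1/t)}|U|\,d\nu(y)\le Ct^d\kappa\|U\|_1. \tag{6}$$
This proves (a) and the upper bound in (c).

Let $P_\alpha$ be the restriction of $\partial^\alpha\widetilde P$ to the sphere. By homogeneity,
$$P_{\alpha+e_i}=(\nabla P_\alpha)_i-|\alpha|x_iP_\alpha.$$
The components of the gradient of an element of $\Pi_n$ lie in $\Pi_{n+1}$. By induction and (F3), $P_\alpha\in\Pi_{t+|\alpha|}$ and $\|P_\alpha\|_1\le Ct^{|\alpha|-1}\|\nabla P\|_1$ for $1\le|\alpha|\le d+2$. Now (6) gives (b).

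Finally, let $m=\lfloor t/2\rfloor$, and let $G$ be the reproducing kernel of $\Pi_m$ at a point $z$. Then
$$\|G\|_\infty=G(z)=\|G\|_2^2=\dim\Pi_m\ge ct^d.$$
By (F3), $G\ge G(z)/2$ on $B(z,1/t)$. Testing with $G^2/G(z)$ gives the lower bound in (c). ∎

A $t$-design $Z$ has $L_t(Z)=|Z|$, so (c) includes the bound $|Z|\ge ct^d$.

## 3. Realizing a functional by points

### Removing a small error

**Lemma 2.** There are $\varepsilon\in(0,1/6]$ and $c_0>0$, depending only on $d$, with the following property. Let $0<h,\rho\le3\varepsilon/t$, and let $X$ be an $h$-dense family. Let $e$ be a linear functional on $\Pi_t$ with
$$|e(P)|\le c_0\rho h^{-d}\|\nabla P\|_1\qquad(P\in\Pi_t).$$
Then we can move each point of $X$ by at most $\rho$ to obtain a family $X'$ with $X'=X+e$ on $\Pi_t$.

*Proof.* Let $E$ be a maximal $h$-separated subfamily of $X$. It is $2h$-dense, and only its points will move. The constants $C$ in this proof do not depend on $\varepsilon$. By (F1) and Lemma 1(b),
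$$E(M_2P)\le Cth^{-d}\|\nabla P\|_1. \tag{7}$$
The caps $B(x,2h)$, $x\in E$, cover the sphere, and $2h\le1/t$. By (5) and (7),
$$\|\nabla P\|_1\le Ch^d\sum_{x\in E}\big(|\nabla P(x)|+hM_2P(x)\big)\le Ch^dE(|\nabla P|)+C\varepsilon\|\nabla P\|_1.$$
So there is $c_0=c_0(d)>0$ such that, for all sufficiently small $\varepsilon$,
$$E(|\nabla P|)\ge3c_0h^{-d}\|\nabla P\|_1. \tag{8}$$

Let $V$ be the space of mean-zero polynomials in $\Pi_t$, with the $L^2$ inner product. For $P\in V$ and $x\in E$, put
$$x(P)=\exp_x\Big(\frac{\rho\,\nabla P(x)}{1+|\nabla P(x)|}\Big).$$
This point depends continuously on $P$ and lies within $\rho$ of $x$. Since $u^2/(1+u)\ge u-1$ for $u\ge0$, Taylor's formula gives
$$P(x(P))-P(x)\ge\rho(|\nabla P(x)|-1)-C\rho^2M_2P(x).$$
Define a continuous map $F:V\to V$ by
$$\langle F(P),U\rangle=\sum_{x\in E}\big(U(x(P))-U(x)\big)-e(U)\qquad(U\in V).$$
By (7), (8) and the hypothesis on $e$,
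$$\langle F(P),P\rangle\ge(2c_0-C\varepsilon)\rho h^{-d}\|\nabla P\|_1-\rho|E|.$$
Fix $\varepsilon$ so small that also $C\varepsilon\le c_0$. Since $\|\nabla P\|_1$ is a norm on $V$, the right side is positive on the boundary of a large ball. By (F4), $F(P)=0$ for some $P$.

Replacing each $x\in E$ by $x(P)$ gives the required identity on $V$. It also holds on constants, because $e(1)=0$. ∎

The constant $\varepsilon$ is fixed from now on.

### Rounding

**Lemma 3.** Let $\nu$ be a finitely supported nonnegative measure on $\mathbb S^d$ with integer total mass. There is a family $Z$ such that
$$|\nu(P)-Z(P)|\le C_2t^{d-1}\|\nabla P\|_1\qquad(P\in\Pi_t),$$
where $C_2$ depends only on $d$.

*Proof.* Tile $\mathbb R^{d+1}$ by a grid of half-open cubes of diameter $1/(4t)$. Let $\mathcal Q$ be the set of cubes that meet the sphere, and choose $z_Q\in Q\cap\mathbb S^d$ for each $Q\in\mathcal Q$. Every $x\in Q$ satisfies $|x|\ge3/4$ and $x/|x|\in B(z_Q,1/t)$. A cap of radius $1/t$ contains at most $C$ of the points $z_Q$. So Lemma 1(b) gives
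$$\sum_{Q\in\mathcal Q}t^{-j}M_jP(z_Q)\le Ct^{d-1}\|\nabla P\|_1\qquad(1\le j\le d+2). \tag{9}$$

Let $D$ be the dimension of the space of polynomials of degree at most $d+1$ on $\mathbb R^{d+1}$. Call an atom *fractional* if its weight is not an integer.

*Step 1: reduction to at most $D$ fractional atoms in each $Q$.* The cubes of generation $j$ are obtained from those of $\mathcal Q$ by $j$ dyadic subdivisions. Choose $J$ so that each cube of generation $J$ contains at most one atom. We process generations $J-1,\dots,0$ in turn, leaving at most $D$ fractional atoms in each processed cube.

When we reach a cube $\omega$, it contains at most $2^{d+1}D$ fractional atoms. If there are more than $D$, some nonzero signed measure supported on them annihilates all polynomials of degree at most $d+1$. Add the least positive multiple of it that makes one of these weights an integer. Repeat until at most $D$ fractional atoms remain in $\omega$.

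This preserves the total mass. Each changed weight stays in the closed interval between the same two consecutive nonnegative integers. Hence the total change $\sigma_\omega$ made while processing $\omega$ has total variation at most $2^{d+1}D$. It also annihilates all polynomials of degree at most $d+1$.

If $\omega\subseteq Q$ has generation $j$, Taylor's formula for $\widetilde P$ on $\omega$ therefore gives
$$|\sigma_\omega(P)|\le C(2^{-j}/t)^{d+2}M_{d+2}P(z_Q).$$
There are $2^{j(d+1)}$ such cubes in $Q$. So Step 1 changes $\nu(P)$ by at most
$$C\sum_{j\ge0}2^{-j}\sum_{Q\in\mathcal Q}t^{-d-2}M_{d+2}P(z_Q).$$

*Step 2: removal of the remaining fractions.* In each $Q$, move the fractional part of every weight to $z_Q$. This moves mass at most $D$ per cube.

Join two cubes of $\mathcal Q$ if their closures meet. The resulting graph is connected, because the sphere is connected. Adjacent cubes satisfy $\operatorname{dist}(z_Q,z_{Q'})\le1/t$. Take a rooted spanning tree. Working from the leaves towards the root, move the fractional part of the current weight at each non-root point $z_Q$ to its parent.

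All weights other than the one at the root are now nonnegative integers. So is the weight at the root, because the total mass is an integer. Call the resulting family $Z$.

By (5), Step 2 changes the integral of $P$ by at most $C(D+1)\sum_Qt^{-1}M_1P(z_Q)$. Applying (9) to the errors of both steps proves the lemma. ∎

### The realization theorem

Call a family *$h$-flexible* if it contains $U_1+U_2+U_3$, where each $U_j$ is $h$-dense.

**Proposition 4.** There is $A=A(d)\ge1$ with the following property. Let $\ell$ be a linear functional on $\Pi_t$ such that $\ell(1)$ is an integer and
$$\ell(P)\ge At^d\int P\,d\mu\qquad\text{for all nonnegative }P\in\Pi_t.$$
Then $\ell=X$ on $\Pi_t$ for some $(\varepsilon/t)$-flexible family $X$.

*Proof.* Fix $\eta=\eta(d)\in(0,\varepsilon]$ with $c_0\varepsilon\eta^{-d}\ge C_2$. Let $E$ be a maximal $(\eta/t)$-separated subset of the sphere; it is $(\eta/t)$-dense. By (F1) and Lemma 1(c), we can choose $A=A(d)\ge1$ with $4L_t(E)\le At^d$.

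Then $\ell-4E$ is nonnegative on nonnegative polynomials. By (F5), it is given by a finitely supported nonnegative measure $\nu$, whose mass is an integer. Round $\nu$ to $Z$ by Lemma 3.

By the choice of $\eta$, Lemma 2 applies to $E$ with $h=\eta/t$, $\rho=\varepsilon/t$ and $e=\nu-Z$. It gives a family $E'$ with $E'=E+\nu-Z$ on $\Pi_t$. Take $X=Z+E'+3E$. ∎

Related results are known for doubling weights (Dai and Feng [DF]) and in dimension one (Kane [K]; Gilboa and Peled [GP]). For Theorem A it is essential that Proposition 4 needs neither a doubling condition nor an upper bound on $\ell$.

## 4. Separating points without changing their moments

**Lemma 5.** Let $H,K\ge1$ and $0<r\le\varepsilon/t$. Let $X$ be $(2\varepsilon/t)$-flexible with $\kappa_X(1/t)\le H$, and let $W$ be a family with $\kappa_W(1/t)\le K$. We can move each point of $X$ by at most $r$, without changing $X(P)$ for any $P\in\Pi_t$, so that the new points are at distance at least $c_HK^{-3/d}r$ from each other and from $W$. Here $c_H>0$ depends only on $d$ and $H$.

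*Proof.* Write $X=U_1+U_2+U_3$ with each $U_j$ being $(2\varepsilon/t)$-dense, putting any extra points in $U_1$. As long as every point is within $r$ of its initial position, each $U_j$ is $(3\varepsilon/t)$-dense. Moreover, each cap of radius $2/t$ contains at most $CH$ current points of $X$ and at most $CK$ points of $W$. In this situation we can perform two operations at a scale $\rho\le r$.

*Spreading.* Let $\beta=c(HK)^{-1/d}\le1$, with $c$ sufficiently small. Any point $x$ of $X$ can be moved within $B(x,\rho)$ to a position at distance at least $\beta\rho$ from $W$ and from all other current points. Indeed, only points in $B(x,2\rho)$ matter, and the caps they exclude have total measure at most
$$C(H+K)(\beta\rho)^d<\mu(B(x,\rho)).$$

*Compensating.* Suppose the points outside $U_j$ have each been moved by at most $\rho$. By (5) and Lemma 1(b), this changes $X(P)$ by at most $CH\rho t^d\|\nabla P\|_1$. Apply Lemma 2 to $U_j$ with $h=3\varepsilon/t$. It cancels the change by moving the points of $U_j$ by at most $b\rho$, for a suitable $b=b(d,H)\ge1$, provided that $b\rho\le r$.

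Put $\rho_1=r/(2b)$ and $\rho_{j+1}=\beta\rho_j/(8b)$. In round $j=1,2,3$, spread the points outside $U_j$ one at a time at scale $\rho_j$, and then compensate with $U_j$. Each point moves by at most $b\rho_j$ in round $j$, hence by at most $2b\rho_1=r$ in total. So all the operations are admissible, and the moments are preserved.

After round $j$, the points outside $U_j$ are at distance at least $\beta\rho_j$ from each other and from $W$. Later rounds move each point by at most $2b\rho_{j+1}=\beta\rho_j/4$. For any two points of $X$, some $U_j$ contains neither. Hence all the final distances in question are at least
$$\beta\rho_3/2=\beta^3r/(256b^3).\qquad∎$$

## 5. Proofs of the completion results

### Proof of Theorem A

Put $\ell=T\mu-Y$. Then $\ell(1)=T-|Y|$ is an integer, and for nonnegative $P\in\Pi_t$,
$$\ell(P)\ge(T-L_t(Y))\int P\,d\mu\ge At^d\int P\,d\mu.$$
Proposition 4 gives an $(\varepsilon/t)$-flexible family $X$ with $X+Y=T\mu$ on $\Pi_t$. Thus $X+Y$ is a $t$-design of size $T$. Lemma 5, with $W=Y$ and sufficiently large $H$ and $K$, makes the points of $X$ distinct and moves them off $Y$.

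This proves (2). The bounds (3) follow from Lemma 1(c), since $\kappa_Y(1/t)\ge1$.

For optimality, let $N=\lceil At^d\rceil+1$, and let $\psi$ be a nonzero spherical harmonic of degree $t$ with $\|\psi\|_\infty\le1/2$. By Proposition 4 there is a family $Y$ with
$$Y(P)=\int(N+\psi)P\,d\mu\qquad(P\in\Pi_t).$$
It has $N$ points and satisfies $L_t(Y)\le N+1/2$. It is a $(t-1)$-design but not a $t$-design. If $X+Y$ is a $t$-design, then $X$ is a nonempty $(t-1)$-design. Hence
$$|X+Y|-L_t(Y)\ge|X|-\tfrac12\ge\tfrac12|X|\ge ct^d.\qquad∎$$

*The example.* By (2), it suffices to check the classical identity $L_{2n}(\{y\})=\dim\Pi_n$. Averaging over the isometries that fix $y$, we may assume $P(x)=p(x\cdot y)$ with $p\ge0$ on $[-1,1]$. By the Markov–Lukács theorem, $p(u)=p_1(u)^2+(1-u^2)p_2(u)^2$ with $\deg p_1\le n$. The reproducing property and the Cauchy–Schwarz inequality give
$$P(y)=p_1(1)^2\le\dim\Pi_n\int p_1(x\cdot y)^2\,d\mu(x)\le\dim\Pi_n\int P\,d\mu.$$
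The square of the reproducing kernel attains equality.

### Proof of Theorem B

Put $L=L_t(Y)$ and $\Delta=T-L$. Then $\Delta\ge2At^d$ and $\Delta\ge\delta T/2$. We first represent $T\mu-Y$ by a bounded density.

By (F5), $L\mu-Y$ agrees on $\Pi_t$ with a finitely supported nonnegative measure $\nu$. Since $L_t(\nu)\le L\le T$, Lemma 1(c) gives $\kappa_\nu(1/t)\le CTt^{-d}$.

Let $0<\theta\le1$, and spread each atom of $\nu$ uniformly over the cap of radius $\theta/t$ about it. The resulting density $f_1$ satisfies $0\le f_1\le C\theta^{-d}T$. By (5), Lemma 1(b) and (F3),
$$\Big|\nu(P)-\int Pf_1\,d\mu\Big|\le C\frac\theta t\,\nu(M_1P)\le C\theta T\|P\|_1\qquad(P\in\Pi_t).$$
Choose $\theta=c\delta$ so that $C\theta T\le\Delta/2$. By the Hahn–Banach theorem, $\nu-f_1\mu$ is represented on $\Pi_t$ by a function $f_2$ with $\|f_2\|_\infty\le\Delta/2$. Then $f=\Delta+f_1+f_2$ satisfies
$$\Delta/2\le f\le C\delta^{-d}T,\qquad f\mu=T\mu-Y\ \text{ on }\Pi_t.$$

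Put $s=\lfloor(\Delta/(2A))^{1/d}\rfloor$. Then $s\ge t$ and $c\delta T\le s^d\le T$. Proposition 4, applied in degree $s$, gives an $(\varepsilon/s)$-flexible family $X$ with $X=f\mu$ on $\Pi_s$. In particular, $X+Y$ is a $t$-design of size $T$.

Since $L_s(X)\le\|f\|_\infty$, Lemma 1(c) gives $\kappa_X(1/s)\le C\delta^{-d-1}$. By (F1), $\kappa_W(1/s)\le CK/\delta$. Lemma 5 in degree $s$, with $r=\varepsilon/s\ge\varepsilon T^{-1/d}$, finishes the proof. ∎

### Proof of Corollary C

Let $\gamma$ be the constant $c_\delta$ of Theorem B for $\delta=1$, and let $R=R(d)$ be a large integer. The numbers $L_t(Y)$ are nondecreasing in $t$, and $L_t(Y)\ge\max(1,ct^d)$. Let $i_1<i_2<\cdots$ be the values taken by $\lceil\log_RL_t(Y)\rceil$. Let $s_j$ be the largest degree that gives the value $i_j$, and put $T_j=R^{i_j+1}$.

We construct sets $\emptyset=W_0\subset W_1\subset\cdots$ such that, for $j\ge1$, $Y+W_j$ is an $s_j$-design of size $T_j$ and $W_j$ is $\gamma T_j^{-1/d}$-separated.

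Suppose $W=W_{j-1}$ is given. It is $\gamma(T_j/R)^{-1/d}$-separated. Hence $\kappa_W(T_j^{-1/d})\le1$ if $R$ is large. By (F1) and Lemma 1(c), $L_{s_j}(W)\le C(s_j^d+T_j/R)$. Also $cs_j^d\le L_{s_j}(Y)\le T_j/R$. For large $R$ it follows that
$$2L_{s_j}(Y+W)+2As_j^d\le CT_j/R\le T_j.$$
Apply Theorem B with prescribed family $Y+W$ and avoided family $W$, and put $W_j=W+X$.

For a degree $t$ that gives the value $i_j$, take $Z_t=Y+W_j$. Then $|Z_t|=T_j\le R^2L_t(Y)\le R^2\mathcal N_t(Y)$. ∎

## 6. Chains with prescribed sizes

We raise the degree in stages, each time by a large fixed factor. The points added in one stage are divided into blocks. Each block is itself a design of the previous degree, and together the blocks correct the moments up to the next degree.

Fix an integer $a\ge\max(2A,16C_1)$, depending only on $d$.

**Lemma 6.** There are $\gamma>0$ and $H\ge1$, depending only on $d$, with the following property. Let $s,n$ be positive integers with $as^d\le n<2as^d$. Let $\frac12\le f\le\frac32$ and $\int f\,d\mu=1$. Let $W,W'$ be families with $\kappa_W(1/s)\le1$ and $\kappa_{W'}(1/s)\le K$, where $K\ge1$. Then there is an $n$-point set $X$ such that:

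* $X=nf\mu$ on $\Pi_s$;
* $X$ is $(1/s)$-dense and $\kappa_X(1/s)\le H$;
* its points are at distance at least $\gamma/s$ from each other and from $W$;
* its points are at distance at least $\gamma K^{-3/d}/s$ from $W'$.

*Proof.* Since $nf\ge As^d$, Proposition 4 gives an $(\varepsilon/s)$-flexible family with the required moments. Any family $X$ with these moments has $L_s(X)\le3as^d$. So $\kappa_X(1/s)\le H$ for some $H=H(d)$, by Lemma 1(c).

Apply Lemma 5 with $W$ and $r=\varepsilon/s$. The points are now at distance at least $\gamma_1/s$ from each other and from $W$, where we may assume $\gamma_1=\gamma_1(d)\le\varepsilon$. The family is still $(2\varepsilon/s)$-flexible.

Apply Lemma 5 again, with $W'$ and $r=\gamma_1/(4s)$. The previous distances remain at least $\gamma_1/(2s)$, and the distances to $W'$ become at least $cK^{-3/d}/s$. The final set is $(3\varepsilon/s)$-dense. ∎

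### Proof of Theorem D

Fix an integer $q>\max(4,2/\gamma)$, with $\gamma$ as in Lemma 6. Put
$$s_i=q^i,\qquad R=q^d,\qquad w_i=aR^{i+1},\qquad C_*=4aR^2.$$

*Step 1: the stages.* Let $g$ be the piecewise linear function with $g(0)=0$ and $g(N_k)=\tau_k^d$. It is nondecreasing and unbounded. The ratio $x/g(x)$ is constant on $(0,N_1]$ and monotone on each later linear piece. By the hypotheses, it is therefore nondecreasing, with values between $C_*$ and $\Lambda\le\infty$.

For $i\ge1$, let $u_i$ be the least solution of $g(u_i)=R^{i-1}$. Then
$$u_{i+1}\ge Ru_i,\qquad 4w_i=C_*R^{i-1}\le u_i\le\Lambda R^{i-1}. \tag{10}$$
Since $g(u_i/2)\ge g(u_i)/2$, condition (4) gives
$$N_k\ge u_i/2\quad\Longrightarrow\quad N_k-N_{k-1}\ge2w_i. \tag{11}$$

There is an integer $T_i\in[u_i/2,u_i]$ at distance at least $w_i$ from every $N_k$. Indeed, if $\lfloor u_i\rfloor$ fails, then $|\lfloor u_i\rfloor-N_k|\le w_i-1$ for some $k\ge1$. In that case $T_i=N_k-w_i$ works, by (10) and (11).

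Put $T_0=0$. Stage $i$ consists of the indices in $(T_{i-1},T_i]$. By (10), its length satisfies
$$D_i:=T_i-T_{i-1}\ge u_i/4\ge w_i.$$

*Step 2: the blocks.* The numbers $N_k$ cut stage $i$ into intervals of length at least $aR^i$. For an interval between two consecutive $N_k$, this follows from (11) with $i-1$ in place of $i$ when $i\ge2$, and from (4) when $i=1$. For the other intervals, it follows from the choice of $T_{i-1}$ and $T_i$, or from $D_i\ge w_i$.

Subdivide these intervals into *blocks* of consecutive indices, with lengths in $[aR^i,2aR^i)$. Stage $i$ has at most
$$m_i:=u_i/(aR^i)$$
blocks. By (10), $m_i$ is nondecreasing and $1\le m_i\le\Lambda$. For $p\ge1$, *layer $p$* consists of the points placed so far that belong to the $p$-th block of some stage.

*Step 3: placing the points.* We arrange that after stage $i$:

(I) $Y_i=\{x_1,\dots,x_{T_i}\}$ satisfies $Y_i=T_i\mu$ on $\Pi_{s_i}$;

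(II) every layer is $(\gamma/s_i)$-separated.

Both statements are trivial for $i=0$, with $Y_0=\emptyset$. Suppose they hold after stage $i-1$.

Since $\gamma/s_{i-1}>2/s_i$, a cap of radius $1/s_i$ contains at most one point of each layer. There are at most $m_i$ nonempty layers, so $\kappa_{Y_{i-1}}(1/s_i)\le m_i$. By Lemma 1(a) and the Hahn–Banach theorem, there is a function $\varphi$ with $\varphi\mu=Y_{i-1}$ on $\Pi_{s_i}$ and
$$\|\varphi\|_\infty\le C_1R^im_i=C_1u_i/a\le D_i/4.$$
In particular, $T_{i-1}=\int\varphi\,d\mu\le D_i/4$. Therefore
$$f=\frac{T_i-\varphi}{D_i}=1+\frac{T_{i-1}-\varphi}{D_i}$$
has integral $1$ and takes values in $[\frac12,\frac32]$. By (I) for stage $i-1$,
$$f\mu=\mu\quad\text{on }\Pi_{s_{i-1}}. \tag{12}$$

Fill the blocks of stage $i$ in order. For the $p$-th block, apply Lemma 6 with this $f$, with $s=s_i$, and with $n$ equal to the length of the block. Let $W$ be the current layer $p$, and let $W'$ be the set of all points placed so far. Since $W$ contains only points from earlier stages, $\kappa_W(1/s_i)\le1$. We may take $K=(1+H)m_i$.

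Lemma 6 gives (II) and shows that all points are distinct. On $\Pi_{s_i}$, the blocks of stage $i$ sum to $D_if\mu=T_i\mu-Y_{i-1}$. This gives (I).

*Step 4: the design property.* By (12), every block of stage $i$ is an $s_{i-1}$-design. If $N_k$ lies in stage $i$, then $\{x_1,\dots,x_{N_k}\}$ is the union of $Y_{i-1}$ and some complete blocks. It is therefore an $s_{i-1}$-design. This suffices, because
$$\tau_k^d=g(N_k)\le g(u_i)=s_{i-1}^d.$$

*Step 5: separation and density.* Suppose $\Lambda<\infty$, and let $n$ lie in stage $i$. By Lemma 6, $x_n$ is at distance at least $c\Lambda^{-3/d}/s_i$ from all earlier points. If $i\ge2$, then $n>u_{i-1}/2\ge R^i$ by (10), so $1/s_i\ge n^{-1/d}$. If $i=1$, then $1/s_i\ge q^{-1}n^{-1/d}$. This proves the separation bound.

By (10), $(\Lambda/n)^{1/d}\ge1/s_{i-1}$. For $i\ge2$, the first $n$ points contain a block of stage $i-1$, which is $(1/s_{i-1})$-dense. For $i=1$ we have $s_0=1$, and every nonempty set is $\pi$-dense. This proves the density bound.

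*Step 6: the converse.* For $k=1$, the claim is the lower bound for the size of a design. Let $k\ge2$. If $\tau_k\le2\tau_{k-1}$, we use the observation of [XZ] that the added points form a $\lfloor\tau_{k-1}\rfloor$-design. Hence $N_k-N_{k-1}\ge c\tau_k^d$. If $\tau_k>2\tau_{k-1}$, then $N_k\ge2N_{k-1}$ because $N_k/\tau_k^d$ is nondecreasing. Hence $N_k-N_{k-1}\ge N_k/2\ge c\tau_k^d$. ∎

### Proof of Corollary E

In each case we apply Theorem D.

1. Take $\tau_k=t_k$ and $N_k=\lambda t_k^d$. Then $N_k-N_{k-1}\ge\lambda t_k^d\,\theta/(1+\theta)\ge C_*t_k^d$, and $\Lambda=\lambda$.

2. Necessity is [XZ, Corollary 3.3]. For sufficiency, put $S_k=\sum_{j\le k}t_j^d$, and choose an integer $\Gamma$ with $S_k\le\Gamma t_k^d$ for all $k$. Take $\tau_k=S_k^{1/d}\ge t_k$ and $N_k=C_*\Gamma S_k$. Then $N_k-N_{k-1}=C_*\Gamma t_k^d\ge C_*\tau_k^d$. Moreover, $\Lambda=C_*\Gamma$ and $N_k\le C_*\Gamma^2t_k^d$.

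3. Take $\tau_k=k$ and $N_k=C_*k^{d+1}$, and use $k^{d+1}-(k-1)^{d+1}\ge k^d$. ∎

**Remark.** The separation constant in Theorem D depends on $\Lambda$. For the doubling chain with $\lambda=2C_*$, it depends only on $d$. We do not know whether it can be made independent of $\Lambda$ in general. We also do not characterize the possible sizes of chains when $N_k/\tau_k^d$ is allowed to decrease.
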